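\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\UU}{\mathcal U}

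\begin{document}

\title{Counterexamples to Penkov's conjecture on root Fernando--Kac subalgebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B20.}
\thanks{Key Words: Generalized Harish-Chandra Modules; Fernando--Kac Subalgebras; Torsion Free Modules.}

\begin{abstract}
Penkov's conjecture describes, by a cone condition and a centralizer condition, the Fernando--Kac subalgebras of finite type which contain a Cartan subalgebra of a simple Lie algebra. We show that it fails in type $F_4$ and in type $B_n$ for $n\geq5$. We determine all subalgebras which satisfy both conditions without being Fernando--Kac of finite type, and obtain a corrected classification for all simple Lie algebras other than $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Weight modules with finite multiplicities and Harish-Chandra modules belong to one larger class of representations. For a module $M$ over a finite-dimensional complex simple Lie algebra $\g$, the elements acting locally finitely on $M$ form a subalgebra $\g[M]$ \cite{F,K}. A subalgebra $\fl$ is \emph{Fernando--Kac of finite type} if $\fl=\g[M]$ for an irreducible module $M$ with finite $\fl$-multiplicities. Describing these subalgebras is the first step toward a classification of such modules; see \cite{PZ}.

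A \emph{root subalgebra} is a subalgebra $\fl$ containing a Cartan subalgebra $\h$. Write $\fl=\fk\oplus\fn$, where $\fk\supseteq\h$ is reductive and $\fn$ is a nilpotent ideal spanned by root vectors. Put $\fk_{ss}=[\fk,\fk]$, and let $\Sing$ be the set of highest weights of the $\fk$-module $\g/\fl$. Penkov's conjecture \cite{M} says that $\fl$ is Fernando--Kac of finite type if and only if it satisfies the following two conditions.
\begin{itemize}
\item \emph{Cone condition:} the monoids generated by $\Sing$ and by the roots of $\fn$ intersect in $\{0\}$.
\item \emph{Centralizer condition:} all simple ideals of a Levi factor $\fs$ of $C_\g(\fk_{ss})\cap N_\g(\fn)$ are of type $A$ or $C$.
\end{itemize}

In 1990, Fernando \cite{F} proved that $\h$ itself can be Fernando--Kac of finite type only in types $A$ and $C$. In 2002, Penkov and Serganova \cite{PS} studied reductive root subalgebras, leaving out the types $B_n$ and $F_4$; see \cite[Proposition 3]{PZ}. Penkov, Serganova and Zuckerman \cite{PSZ} gave a geometric construction of modules of finite type and established the criterion for $\gl_n$. In 2011, Milev \cite[Theorem 3.2]{M} stated the conjecture as a theorem for all $\g\neq E_8$. Our examples contradict the existence half of that statement in types $B_n$ and $F_4$. They do not affect the necessity half.

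The difficulty is that the construction of \cite{PSZ} starts from a torsion free module over the Levi subalgebra $\fm$ whose roots span the same space as those of $\fs$. It can happen that $\fs=\so_6\simeq\fsl_4$ while $\fm$ has type $B_3$, and then no such module exists. In this situation the answer depends on how $\fl$ sits in $\g$.

To rule out modules in type $B_n$ we use an idea from Yousofzadeh's work on twisted affine Lie superalgebras \cite[Theorem 3.4]{Y}. There, vectors lying along a ray in the support are told apart by the eigenvalues of a Casimir element, and are carried into one weight space by injective root vectors. Here the vectors have to be carried into one $\fk$-isotypic component. Injective root vectors do not suffice for this, and the missing ingredient is a descent in the $\so_3$-type which is forced by the absence of torsion free $\so_7$-modules. In type $F_4$ the same absence is used on the associated variety.

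We show that $\h+\fsl_2\subset F_4$, with $\fsl_2$ attached to a short root, and an explicit family of root subalgebras of $B_n$ $(n\geq5)$ satisfy both conditions and are not Fernando--Kac of finite type. We then show that every other root subalgebra satisfying both conditions is Fernando--Kac of finite type (Theorem~\ref{main}); this requires a new module over $\so_9$. Whether the cone condition is necessary for $E_8$ is not decided here.

\section{Preliminary}

We denote by $\D$ the root system of $(\g,\h)$, by $e_\alpha$ a root vector, by $\D(\fa)$ the set of roots of an $\h$-stable subspace $\fa$, and by $\UU(\cdot)$ enveloping algebras. Types are understood up to isomorphism, so that $D_3=A_3$ and $B_2=C_2$. Fix a root subalgebra $\fl=\fk\oplus\fn$ and a positive system $\D^+(\fk)$. A \emph{component} is an irreducible $\fk$-submodule of $\fk^\perp$. Components are sums of root spaces, and $\Sing$ consists of the highest weights of those not contained in $\fn$. A weight module is \emph{torsion free} if its weight spaces are finite-dimensional and all root vectors act injectively, hence bijectively.

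We use the following known facts.
\begin{itemize}
\item[(F1)] If $M$ is irreducible and $\g[M]=\fl$, then $e_\alpha$ acts locally nilpotently for $\alpha\in\D(\fl)$ and injectively otherwise. The module $M$ has finite $\fl$-multiplicities if and only if it is a semisimple $\fk$-module with finite multiplicities \cite[Theorem 3.1]{PSZ}.
\item[(F2)] A semisimple Lie algebra has a nonzero torsion free module if and only if its simple ideals are of type $A$ or $C$, and then it has an irreducible one \cite{F,Ma}.
\item[(F3)] Every irreducible component of the associated variety of a finitely generated module is \emph{coisotropic}, that is, its ideal is closed under the Poisson bracket \cite{G}.
\item[(F4)] For a dominant twist, global sections on the flag variety take irreducible twisted $\mathcal D$-modules to irreducible modules or to zero, and every irreducible module is obtained in this way \cite{BB}.
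\end{itemize}
At a smooth point $x$ of a coisotropic variety the conormal space is isotropic for the form $x([\cdot,\cdot])$. So the variety has at least half the dimension of the coadjoint orbit of $x$. Nonzero orbits have dimension at least $8$ for $\so_7$ and at least $16$ for $F_4$. Hence
\begin{equation}\label{dim}
\parbox{4in}{a nonzero irreducible coisotropic variety has dimension at least $4$ for $\so_7$ and at least $8$ for $F_4$.}
\end{equation}
It follows that
\begin{equation}\label{so7}
\text{no nonzero $\so_7$-module is torsion free over $\so_6$.}
\end{equation}
Indeed, a weight vector in such a module would generate an infinite-dimensional submodule with bounded weight multiplicities. Its associated variety would have dimension $1$, $2$ or $3$.

\begin{lem}\label{zeta}
Suppose that $\fl$ satisfies the cone condition. Then $\D(\fs)=\Sing\cap-\Sing$, and there is a linear functional $\zeta$ on $\mathrm{span}_{\mathbb R}\D$ such that
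\begin{itemize}
\item[(i)] $\zeta>0$ on $\D(\fn)$, and $\zeta<0$ on $\D^+(\fk)\cup(\Sing\setminus\D(\fs))$;
\item[(ii)] the roots killed by $\zeta$ are those in $\mathrm{span}_{\mathbb R}\D(\fs)$.
\end{itemize}
In particular, a component lies in $\fn$ if and only if $\zeta$ is positive on all its roots.
\end{lem}

\begin{proof}
Put $\Sigma=\Sing\cap-\Sing$. It consists of the roots $\gamma$ of $C_\g(\fk_{ss})$ with $\pm\gamma\notin\D(\fn)$. The set $\D(\fn)$ lies in an open half-space. So the cone condition and Farkas' lemma give $\zeta$ with $\zeta>0$ on $\D(\fn)$ and $\zeta\leq0$ on $\Sing$. Both properties persist if $\zeta$ is replaced by its antidominant conjugate under the Weyl group of $\fk$.

Subtract from $\zeta$ a small positive multiple of the sum of the positive coroots of $\fk$. Then $\zeta<0$ on $\D^+(\fk)$ and on the elements of $\Sing$ which are not roots of $C_\g(\fk_{ss})$. The remaining elements of $\Sing\setminus\Sigma$ lie in $-\D(\fn)$. A small generic perturbation among the functionals killing $\Sigma$ now gives (i) and (ii) with $\Sigma$ in place of $\D(\fs)$, and the last assertion follows.

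For $\gamma\in\Sigma$, the vector $e_\gamma$ commutes with $\fk_{ss}$ and $\zeta(\gamma)=0$. So $e_\gamma$ normalizes $\fn$ by the last assertion. Conversely, if $e_{\pm\gamma}$ both normalize $\fn$, then neither lies in $\fn$. Thus $\D(\fs)=\Sigma$.
\end{proof}

Let $\fm\supseteq\h$ be the Levi subalgebra whose roots are those killed by $\zeta$. These roots are orthogonal to $\D(\fk)$.

We write the roots of $B_n$ as $\pm\ep_i,\ \pm\ep_i\pm\ep_j$ with $0\leq i,j\leq n-1$. The roots of $F_4$ are those of $B_4$ together with $\frac12(\pm\ep_0\pm\ep_1\pm\ep_2\pm\ep_3)$. In both cases we have subalgebras
\[
\fa\oplus\fs_0\subset\so_9,\qquad \fa\simeq\so_3,\quad\fs_0\simeq\so_6,
\]
where $\so_9$ involves the indices $0,1,2,3$, and
\[
\D(\fa)=\{\pm\ep_0\},\qquad\D(\fs_0)=\{\pm\ep_i\pm\ep_j\mid1\leq i<j\leq3\}.
\]
Put $\h_0=\h\cap\fs_0$. The irreducible $\fa$-module of dimension $2j+1$ is said to have \emph{spin} $j$.

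\begin{lem}\label{cases}
Suppose that $\fl$ satisfies both conditions and that $\fm$ has a simple ideal not of type $A$ or $C$. Then this ideal is unique and has type $B_3$. Up to the Weyl group it meets $\fs$ in $\fs_0$, and one of the following holds:
\begin{itemize}
\item[(a)] $\g=F_4$ and $\fl=\h+\fa$;
\item[(b)] $\g=B_n$ and the short roots of $\fk$ generate a simple ideal $\so_{2k+1}\supseteq\fa$ of $\fk$, with $k\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
A long root orthogonal to $\D(\fk)$ is a root of $C_\g(\fk_{ss})$. So every long root of $\g$ in $\D(\fm)$ lies in $\D(\fs)$. The centralizer condition therefore excludes ideals of type $D_r$ $(r\geq4)$, $E_r$ and $B_r$ $(r\geq4)$. If $\fm=\g$, then $\D(\fk)=\emptyset$ and $\fs=\g$, which excludes $F_4$ and $G_2$.

This leaves a single ideal of type $B_3$, meeting $\fs$ in $\so_6$. Its short roots are not roots of $C_\g(\fk_{ss})$, so $\fk$ has a short root. For $B_n$ this gives (b). For $F_4$ the only roots orthogonal to $\D(\fs_0)$ are $\pm\ep_0$, so $\fk=\h+\fa$. The reflection in $\ep_0$ then preserves $\D(\fn)$ and changes the sign of $\zeta$, so $\fn=0$.
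\end{proof}

\begin{deft}\label{exc}
A root subalgebra satisfying the cone condition is \emph{exceptional} if, up to the Weyl group, one of the following holds.
\begin{itemize}
\item[(F)] $\g=F_4$ and $\fl=\h+\fa$.
\item[(B)] $\g=B_n$, the only short roots of $\fk$ are $\pm\ep_0$, we have $\fs\supseteq\fs_0$, and there is a short root $\eta\notin\D(\fn)$ with $\eta+\ep_1\in\D(\fn)$.
\end{itemize}
\end{deft}

\begin{rem}\label{examples}
In case (F) we have $\fn=0$ and $\fs=\fs_0\simeq\fsl_4$, so both conditions hold.

For $B_n$ with $n\geq5$, take $\fk=\h+\fa$ and put
\[
\zeta(\ep_0)=-2,\quad\zeta(\ep_1)=\zeta(\ep_2)=\zeta(\ep_3)=0,\quad\zeta(\ep_4)=1,\quad\zeta(\ep_r)=r\ \ (r\geq5).
\]
Let $\fn$ be the sum of the components on which $\zeta$ is positive. Then $\zeta\leq0$ on $\Sing$ and $\fs=\fs_0$, so both conditions hold. Moreover (B) holds with $\eta=\ep_4$. For $n=5$ one has $\D(\fn)=\{\ep_4\pm\ep_i\mid i=1,2,3\}$.
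\end{rem}

\section{Modules of finite type which are torsion free over $\so_6$}

We begin with the descent mentioned in the introduction. Its proof is a simple case of the minimal type argument of Vogan \cite{V}.

\begin{lem}\label{descent}
Let $N\neq0$ be an $\so_9$-module which is locally finite over $\fa$. Suppose that for every $j$ the multiplicity space $N_j$ of spin $j$ is torsion free over $\fs_0$. Then $N_0\neq0$ or $N_{1/2}\neq0$.
\end{lem}

\begin{proof}
Let $j$ be the least spin occurring in $N$, and suppose that $j\geq1$. Define $h\in\fa$ by $\ep_0(h)=1$ and $\ep_i(h)=0$ for $i\neq0$. The $1$-eigenspace $\fu$ of $\mathrm{ad}\,h$ in $\so_9$ is abelian and contains $e=e_{\ep_0}$. The centralizer of $h$ is $\C h\oplus\so_7$, and it acts on $H^1(\fu,N)$.

Consider the $\fs_0$-equivariant Hochschild--Serre spectral sequence
\[
E_1^{p,q}=\Lambda^p(\fu/\C e)^*\otimes H^q(\C e,N)\ \Longrightarrow\ H^{p+q}(\fu,N).
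\]
Spin $j'\geq j$ contributes the $h$-eigenvalue $j'-p$ to $E_1^{p,0}$, and the eigenvalue $-j'-1-p$ to $E_1^{p,1}$. So the eigenvalue $-j-1$ occurs only in $E_1^{0,1}$, with eigenspace $N_j$, and in terms $E_1^{p,0}$ with $p\geq2j+1\geq3$. Hence the $(-j-1)$-eigenspace of $H^1(\fu,N)$ is an $\so_7$-module whose restriction to $\fs_0$ is $N_j$. This contradicts \eqref{so7}.
\end{proof}

\textbf{For the rest of this section, $\fl$ is exceptional and $M$ is assumed to be an irreducible module with $\g[M]=\fl$ and finite $\fk$-multiplicities.} We derive a contradiction in each of the two cases. The root vectors of $\fs_0$ commute with $\fk_{ss}$ and act injectively. Since the $\fk$-multiplicities are finite, they act bijectively on $M$.

In case (B) write $\g=\Lambda^2\mathbb V$ with $\mathbb V=U\oplus W\oplus V'$. Here $U$ has the weights $0,\pm\ep_0$, the space $W$ has the weights $\pm\ep_1,\pm\ep_2,\pm\ep_3$, and $V'$ is their orthogonal complement. Then
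\[
\fk=\fa\oplus\h_0\oplus\fk',\qquad\fk'=\fk\cap\so(V'),
\]
and $\fk'$ commutes with $\so_9=\so(U\oplus W)$.

The root $\eta$ of Definition~\ref{exc} is a weight of $V'$. Let $X\subseteq V'$ be the irreducible $\fk$-submodule in which it occurs, and let $w\in W$ have weight $\ep_1$. Then $w\wedge X\subseteq\fn$, so $\zeta$ is positive on the weights $\eta_1,\dots,\eta_d$ of $X$. Therefore $X$ is isotropic, $\gl(X)$ is an ideal of $\fk$, and by Lemma~\ref{zeta}
\[
\fn_X:=W\wedge X+\Lambda^2X\subseteq\fn,\qquad U\wedge X\not\subseteq\fn.
\]
We may take $\eta=\eta_1$ to be the highest weight of $X$. Then $e_{\eta+\ep_0}$ acts injectively on $M$ and preserves $\fk$-highest vectors.

The next theorem is our version of \cite[Theorem 3.4]{Y}.

\begin{Thm}\label{casimir}
In case (B), let $\Phi\subset\h^*$ be finite. For all sufficiently large integers $k$, the module $M$ has no nonzero $\fk$-highest vector which is killed by $w\wedge X$ and has weight in $\Phi+k\eta+\Z\D(\fs_0)$.
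\end{Thm}

\begin{proof}
Suppose that such vectors $v_k$ exist for infinitely many $k>0$. We may assume that they use the same element of $\Phi$ and that all these $k$ have the same parity. Put $\beta=\eta+\ep_1$.

\smallskip\noindent\textbf{Claim 1.} We may assume that $v_k$ has weight $\mu+k\beta$, where $\mu$ is a fixed $\fk$-dominant integral weight.

\smallskip\noindent\emph{Reason:} The roots $\ep_1+\ep_2$, $\ep_1-\ep_2$, $\ep_1+\ep_3$ form a basis of $\Z\D(\fs_0)$, and this lattice contains $2\ep_1$. Their root vectors act bijectively and commute with $\fk_{ss}$ and $w\wedge X$. Applying them and their inverses, we bring the weights to the form $\mu+k\beta$. After shifting the index $k$, we may take for $\mu$ the weight of the first vector.

\smallskip
Let $\hat\fk$ be the reductive subalgebra spanned by $\fk$ and the root spaces of $\pm(\eta_a+\ep_1)$, $1\leq a\leq d$. These roots generate an ideal $\fsl_{d+1}$, and $v_k$ is a $\hat\fk$-highest vector of weight $\Lambda=\mu+k\beta$. Let $\rho$ be the half-sum of the positive roots of $\hat\fk$. The Casimir element of $\hat\fk$ acts on $\UU(\hat\fk)v_k$ by $(\Lambda,\Lambda+2\rho)$.

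\smallskip\noindent\textbf{Claim 2.} For large $k$, the $\fk$-type $\mu$ occurs in $\UU(\hat\fk)v_k$.

\smallskip\noindent\emph{Reason:} This module is a quotient of the generalized Verma module $\mathcal V(\Lambda)$ induced from the $\fk$-type $\Lambda$. By Pieri's rule, every $\fk$-type of $\mathcal V(\Lambda)$ has the form $\Lambda-\sum_ac_a(\eta_a+\ep_1)$ with all $c_a\geq0$, and $\mu=\Lambda-k\beta$ is one of them.

If $\mu$ does not occur in the quotient, it occurs in a composition factor of $\mathcal V(\Lambda)$ with highest weight $\Lambda'\neq\Lambda$. Then $\Lambda'$ is a $\fk$-type of $\mathcal V(\Lambda)$ and $\mu$ is a $\fk$-type of $\mathcal V(\Lambda')$. This forces $\Lambda'=\Lambda-c\beta$ with $0<c\leq k$. Comparing the Casimir eigenvalues gives
\[
c=\langle\Lambda+\rho,\beta^\vee\rangle=2k+\langle\mu+\rho,\beta^\vee\rangle,
\]
which is impossible for large $k$.

\smallskip
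The eigenvalue $(\Lambda,\Lambda+2\rho)$ is a quadratic polynomial in $k$, so it takes infinitely many values. By Claim 2, the $\fk$-type $\mu$ has infinite multiplicity in $M$. This is a contradiction.
\end{proof}

\begin{Pro}\label{typeB}
Case (B) does not occur.
\end{Pro}

\begin{proof}
Let $E$ be an irreducible $\fk$-submodule of $M$ killed by $\fn$. Put $\mathfrak t=U\wedge X+\fn_X$ and $F=\UU(\mathfrak t)E$. The space $U\wedge X$ commutes with $\fn_X$, and $[U\wedge X,U\wedge X]\subseteq\Lambda^2X$. So $F$ is killed by $\fn_X$, and it is a finitely generated $\fk$-equivariant module over the symmetric algebra $S(U\wedge X)$.

\smallskip\noindent\textbf{Step 1.} The $\fk'$-types of $F$ lie in $\Phi'+\Z_{\geq0}\eta$ for a finite set $\Phi'$.

Let $u_1,u_2,u_3$ be an orthonormal basis of $U$, and put $b_x=\sum_i(u_i\wedge x)^2$ for $x\in X$. If $x$ has weight $\eta$, then $b_x$ has weight $2\eta$ and preserves $\fk$-highest vectors. By Theorem~\ref{casimir}, each $\fk$-highest vector of $F$ is killed by a power of $b_x$. The $b_x$-torsion of $F$ is $\fk$-stable, so $b_x$ is nilpotent on $F$. The annihilator of $F$ is $GL(X)$-stable, so every $b_x$ is nilpotent on $F$.

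Thus the support of $F$ consists of linear maps $X\to U$ with isotropic image. As $\dim U=3$, these maps have rank at most one. The variety of maps of rank at most one has coordinate ring $\bigoplus_kS^kU\otimes S^kX$. Hence $F$ has a finite filtration whose factors are quotients of this ring tensored with finite-dimensional $\fk$-modules. This proves Step 1.

\smallskip\noindent\textbf{Step 2.} Put $N=\UU(\so_9)F$. It has the same $\fk'$-types as $F$. It is stable under $\mathfrak t$, because $\so_9$ normalizes $\mathfrak t$.

Let $v$ be the highest vector of $E$ and $\nu$ its $\fk'$-weight. For every $m\geq0$, the vector $e_{\eta+\ep_0}^mv\in F$ is nonzero and $\fk'$-highest of weight $\nu+m\eta$. The $\so_9$-module which it generates consists of $\fk'$-highest vectors of the same weight. So this module satisfies the hypotheses of Lemma~\ref{descent}. Hence $N$ contains an irreducible $\fk$-submodule $E_m$ of spin at most $1/2$ and of $\fk'$-type $\nu+m\eta$.

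\smallskip\noindent\textbf{Step 3.} The space $w\wedge X$ commutes with $\fa$ and acts locally nilpotently. So $\UU(w\wedge X)E_m\subseteq N$ contains a nonzero $\fk$-highest vector $v_m$ of spin at most $1/2$ which is killed by $w\wedge X$.

By Step 1, the $\fk'$-weight of $v_m$ lies in $\Phi'+k_m\eta$ for some $k_m$. Applying $w\wedge X$ only increases the eigenvalue of $\mathrm{id}_X\in\gl(X)$, so $k_m\to\infty$. Finally, the $\h_0$-weights of $M$ lie in two cosets of $\Z\D(\fs_0)$. The vectors $v_m$ therefore contradict Theorem~\ref{casimir}.
\end{proof}

\begin{Pro}\label{typeF}
Case (F) does not occur.
\end{Pro}

\begin{proof}
Let $A=SL_2$ be the group of $\fa$, and identify $\g^*$ with $\g$. The coroot of $\ep_0$ gives a grading $\g=\bigoplus_{i=-2}^2\g_i$, with $[\g_0,\g_0]=\so_7$. As a module over $\fa\oplus\fs_0$,
\[
\g=\fa\oplus\fs_0\oplus(\C^3\otimes\C^6)\oplus(\g_{-1}\oplus\g_1).
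\]
The last summand is a sum of eight copies of the $A$-module $\C^2$, and it generates $\g$.

Filter $M$ by the spaces $\UU_m(\g)E$, where $E$ is an irreducible $\fk$-submodule. The associated variety $V(M)$ is $A$-stable and lies in $\fk^\perp$.

\smallskip\noindent\textbf{Step 1.} Some irreducible component $V$ of $V(M)$ satisfies $1\leq\dim V/\!/A\leq3$.

The $\fa$-isotypic component of $\mathrm{gr}\,M$ containing $E$ is a finitely generated $S(\g)^A$-module. Its support is $V(M)/\!/A$, since $E$ generates $\mathrm{gr}\,M$. The corresponding multiplicity space of $M$ is torsion free over $\fs_0$. So it is infinite-dimensional and has bounded weight multiplicities. As $\dim\h_0=3$, its $m$-th filtration term has dimension $O(m^3)$. Step 1 follows.

\smallskip\noindent\textbf{Step 2.} We have $V\subseteq A\cdot\g_{\geq0}$.

By (F3) and \eqref{dim}, $\dim V\geq8$. The closed $A$-orbits in $V$ fill a set of dimension at most $3+3$. Every other point of $V$ lies in $A\cdot\g_{\geq0}$ by the Hilbert--Mumford theorem, and $A\cdot\g_{\geq0}$ is closed.

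\smallskip\noindent\textbf{Step 3.} By (F3), the linear functions vanishing on $V$ form a proper subalgebra of $\g$. This subalgebra cannot contain $\g_{-1}\oplus\g_1$. So there is an $A$-equivariant linear map $\pi=(\pi_+,\pi_-)\colon\g\to\C^2$ which is nonzero on $V$. We choose coordinates so that $\pi_-$ vanishes on $\g_{\geq0}$; it is then the pairing with an element $y\in\g_1$. Put
\[
\Sigma=\{x\in V\mid\pi_-(x)=0,\ \pi_+(x)\neq0\}.
\]
If $x\in\Sigma$ and $x=ax'$ with $a\in A$ and $x'\in\g_{\geq0}$, then $a$ preserves the line $\C\pi(x')$. So $a$ lies in the Borel subgroup preserving $\g_{\geq0}$. Hence $\Sigma\subseteq\g_{\geq0}$.

Normalize $f\in\fa\cap\g_{-2}$ so that $\sigma(x)=\exp(-\pi_-(x)\pi_+(x)^{-1}\mathrm{ad}f)\,x$ is killed by $\pi_-$ whenever $\pi_+(x)\neq0$. Then $\sigma$ maps the dense open subset $\{\pi_+\neq0\}$ of $V$ onto $\Sigma$.

Let $V_0$ be the closure of the projection of $\Sigma$ to $\g_0$. It is irreducible and lies in $\so_7$. The projection is a limit under the torus of $A$, so $V_0\subseteq V$ and $V_0\to V/\!/A$ is dominant. The $A$-invariants determine an element of $\so_7=\fs_0\oplus\C^6$ up to the sign of its second component. Thus $1\leq\dim V_0\leq3$.

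\smallskip\noindent\textbf{Step 4.} The variety $V_0\subseteq\g_0$ is coisotropic.

For $\phi\in\C[\g_0]$ vanishing on $V_0$, the function $\tilde\phi(x)=\phi(\sigma(x)_0)$ is regular where $\pi_+\neq0$ and vanishes on $V$. At $x\in\Sigma$ its differential is $d\phi(x_0)+cy$ for some scalar $c$. As $x\in\g_{\geq0}$ is orthogonal to $\g_1$, two such functions satisfy
\[
0=\{\tilde\phi,\tilde\phi'\}(x)=\big(x,[d\phi+cy,\,d\phi'+c'y]\big)=\{\phi,\phi'\}(x_0).
\]
This proves Step 4. Together, Steps 3 and 4 contradict \eqref{dim}.
\end{proof}

\section{Root Fernando--Kac subalgebras of finite type}

Lemma~\ref{descent} leaves room for $\so_9$-modules with least spin $1/2$. We now construct one, using the dual pair $(\so_9,\fsl_2)$ in a Weyl algebra \cite{H}. Half-integral spins occur in a similar way in the minimal representations of the covering groups of $SO(2p,3)$; see \cite{T}.

\begin{Pro}\label{exotic}
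There is an irreducible $\so_9$-module $E$ with $\so_9[E]=\fa\oplus\h_0$ which has finite multiplicities over $\fa\oplus\h_0$ and in which all spins lie in $\frac12+\Z$.
\end{Pro}

\begin{proof}
In the Weyl algebra of a quadratic space of dimension $r$, the orthogonal Lie algebra commutes with a copy of $\fsl_2$. This copy is spanned by the quadratic form, the Laplacian, and the Euler operator plus $r/2$. For $U\oplus W=\C^3\oplus\C^6$ it is the diagonal of the copies for $U$ and $W$. We write $S^r$ for the irreducible $\fsl_2$-module of dimension $r+1$.

\smallskip\noindent\textbf{Step 1.} \emph{A module for $U$.} Take coordinates $a,b,c$ with quadratic form $q=ac-b^2$ and Laplacian $4\partial_a\partial_c-\partial_b^2$. The root vectors of $\fa$ are $e=a\partial_b+2b\partial_c$ and $f=c\partial_b+2b\partial_a$. Let $\delta$ be the class of $a^{1/2}q^{-1}$ in
\[
\mathcal B=a^{1/2}\C[a^{\pm1},b,c,q^{-1}]\big/a^{1/2}\C[a^{\pm1},b,c].
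\]
The function $a^{1/2}q^{-1}$ is harmonic of degree $-3/2$, and $q\delta=0$. So $\delta$ is $\fsl_2$-invariant. Also $e\delta=0$ and $f^2a^{1/2}=qa^{-3/2}$, so $\delta$ has spin $1/2$. Hence the module $\mathcal A\subseteq\mathcal B$ generated by $\delta$ over the Weyl algebra is locally finite over $\fa\oplus\fsl_2$.

The common kernel of $q$ and $e$ in $\mathcal B$ has basis $a^{r+1/2}q^{-1}$ $(r\in\Z)$. These vectors have $\fa$-weight $2r+1$ and $\fsl_2$-weight $r$. Therefore
\[
\mathcal A=\bigoplus_{r\geq0}S^{2r+1}\otimes S^r.
\]

\smallskip\noindent\textbf{Step 2.} \emph{A module for $W$.} Apply the Fourier transform in three isotropic variables. The Weyl algebra of $W$ then acts on functions of three vectors $(x_i,x_i')\in\C^2$, and $\fsl_2$ acts through its natural action on $\C^2$. Up to constants, $\fs_0$ is spanned by the polarization operators $x_i\partial_{x_j}+x_i'\partial_{x_j'}$, the three minors $p_1,p_2,p_3$ of the form $x_ix_j'-x_jx_i'$, and the three operators $\partial_{x_i}\partial_{x_j'}-\partial_{x_j}\partial_{x_i'}$.

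Choose $\tau_1,\tau_2,\tau_3\in\C$ algebraically independent over $\mathbb Q$, and put
\[
\mathcal P=p_1^{\tau_1}p_2^{\tau_2}p_3^{\tau_3}\,\C[x_i,x_i'][(p_1p_2p_3)^{-1}].
\]
The set $\{p_1p_2p_3\neq0\}$ is isomorphic to $SL_2\times(\C^*)^3$. So $P_r=\Hom_{\fsl_2}(S^r,\mathcal P)$ is free of rank $r+1$ over $\C[p_1^{\pm1},p_2^{\pm1},p_3^{\pm1}]$. In particular its $\h_0$-weight spaces have dimension at most $r+1$.

The space $P_0$ has a basis of monomials in the $p_i$. A root vector of $\fs_0$ sends each monomial to a multiple of another one. The coefficient is a polynomial in the exponents with rational coefficients, and this polynomial is nonzero because the root vector acts nontrivially on $\C[p_1,p_2,p_3]$. So $P_0$ is irreducible and torsion free.

\smallskip\noindent\textbf{Step 3.} The algebra $\so_9$ acts on
\[
(\mathcal A\otimes\mathcal P)^{\fsl_2}=\bigoplus_{r\geq0}S^{2r+1}\otimes P_r.
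\]
Let $E$ be an irreducible quotient of the submodule generated by $S^1\otimes P_0$. It has finite multiplicities and half-integral spins, and its space of highest vectors of spin $1/2$ is $P_0$. So $\so_9[E]$ contains $\fa\oplus\h_0$ and no root vector of $\fs_0$.

If $\so_9[E]$ is larger, it contains one of the vectors $e_{\ep_0\pm\ep_i}$, say $y=e_{\ep_0+\ep_1}$. Some power $y^m$ kills a weight space of $P_0$. Now $y$ commutes with the bijective root vectors of $\ep_1\pm\ep_2$ and $\ep_1+\ep_3$, so $y^mP_0=0$. The annihilator of $P_0$ in $\UU(\so_9)$ is $\mathrm{ad}\,\fs_0$-stable, so it contains all $e_{\ep_0\pm\ep_i}^m$. Then all $e_{\ep_0\pm\ep_i}$ lie in $\so_9[E]$. Together with $\fa$ they generate $\so_9$, which is a contradiction.
\end{proof}

The next statement is the construction of \cite{PSZ}, adapted to a Levi subalgebra which may contain roots of $\fk$.

\begin{Pro}\label{induce}
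Let $\xi$ be a linear functional with $\xi\leq0$ on $\D^+(\fk)$ and $\xi>0$ on $\D(\fn)$. Let $\fp$ be the parabolic subalgebra defined by $\xi\geq0$, with Levi factor $\fm_\xi$. Suppose that
\begin{itemize}
\item[(i)] every component not in $\fn$ either has a root on which $\xi<0$ or lies in $\fm_\xi$;
\item[(ii)] there is an irreducible $\fm_\xi$-module $E$ with $\fm_\xi[E]=\fk\cap\fm_\xi$ which has finite multiplicities over $\fk\cap\fm_\xi$ and whose weights are integral for $\fk_{ss}$.
\end{itemize}
Then $\fl$ is Fernando--Kac of finite type.
\end{Pro}

\begin{proof}
Let $G$ and $K$ be the simply connected groups of $\g$ and $\fk_{ss}$. Let $P\subseteq G$ and $Q\subseteq K$ be the parabolic subgroups with Lie algebras $\fp$ and $\fk_{ss}\cap\fp$. Consider the projection $\pi\colon G/B\to G/P$, the closed orbit $Y=K/Q\subseteq G/P$, and the smooth closed subvariety $Z=\pi^{-1}(Y)=K\times_Q(P/B)$.

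By (F4), $E$ is the space of sections of an irreducible twisted $\mathcal D$-module $\mathcal E$ on $P/B$ with dominant twist. By (ii), $\mathcal E$ is $Q$-equivariant. It extends to an irreducible $K$-equivariant twisted $\mathcal D$-module on $Z$. Let $\mathcal M$ be the direct image of the latter on $G/B$, tensored with the pull-back of a high power of an ample line bundle on $G/P$. Then $\mathcal M$ is irreducible by Kashiwara's theorem, and its twist is dominant. Put $M=\Gamma(G/B,\mathcal M)$.

Filter $\mathcal M$ by the order of the derivatives normal to $Z$. The sections of the $r$-th graded piece are
\begin{equation}\label{gr}
\mathrm{Ind}_Q^K\big(E'\otimes S^r(\g/(\fk+\fp))\big),
\end{equation}
where $E'$ is $E$ twisted by a character of $\fm_\xi$. For $r=0$ this space is nonzero, because the power of the line bundle is high, and it is a subspace of $M$. So $M$ is irreducible by (F4).

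\smallskip\noindent\textbf{Step 1.} \emph{Multiplicities are finite and $\fl\subseteq\g[M]$.} View $\xi$ as a central element of $\fm_\xi$. It acts on $E'$ by a scalar $c$, and it has negative eigenvalues on $\g/(\fk+\fp)$. By Frobenius reciprocity, a given $\fk$-type occurs in \eqref{gr} with finite multiplicity, and for only finitely many $r$.

Moreover, every $\fk$-type of $M$ has a weight $\nu$ with $\xi(\nu)-c\leq0$. The same then holds for its highest weight, since $\xi\leq0$ on $\D^+(\fk)$. If $\beta$ is the highest weight of a component in $\fn$, then $e_\beta$ preserves $\fk$-highest vectors and $\xi(\beta)>0$. So $e_\beta$ is not injective, and hence $\fn\subseteq\g[M]$.

\smallskip\noindent\textbf{Step 2.} \emph{Equality holds.} Let $C\subseteq\g[M]$ be a component. The symbols of its elements vanish on the characteristic variety of $\mathcal M$. So the corresponding vector fields are tangent to the support of $\mathcal M$, and therefore to its image $Y$. Hence $C\subseteq\fk+\fp$, and $\xi\geq0$ on $\D(C)$.

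If $C\not\subseteq\fn$, then $C\subseteq\fm_\xi$ by (i). Being $K$-stable, $C$ is then tangent to every fibre of $\pi$ over $Y$. So it acts on $\mathrm{Ind}_Q^KE'\subseteq M$, compatibly with the nonzero evaluation map to $E'$. This gives $C\subseteq\fm_\xi[E]$, contrary to (ii).
\end{proof}

\begin{Thm}\label{main}
Let $\g$ be a simple Lie algebra and $\fl$ a root subalgebra satisfying the cone condition. Then $\fl$ is Fernando--Kac of finite type if and only if it satisfies the centralizer condition and is not exceptional.

In particular, Penkov's conjecture fails for $F_4$ and for $B_n$ with $n\geq5$.
\end{Thm}

\begin{proof}
Suppose that $\fl=\g[M]$, with $M$ irreducible of finite type. The $\fk$-highest vectors in $\UU(\fs)v$, for a $\fk$-highest vector $v$, form a torsion free $\fs$-module. So the centralizer condition holds by (F2). By Propositions~\ref{typeB} and~\ref{typeF}, $\fl$ is not exceptional.

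For the converse we apply Proposition~\ref{induce}, starting from the functional $\zeta$ of Lemma~\ref{zeta}.

\smallskip\noindent\textbf{Case 1.} All simple ideals of $\fm$ are of type $A$ or $C$.

Take $\xi=\zeta$, so that $\fk\cap\fm=\h$. Condition (i) holds by Lemma~\ref{zeta}. Let $E$ be an irreducible torsion free $[\fm,\fm]$-module on which the centre of $\fm$ acts by zero. Its weights are orthogonal to $\D(\fk)$, so (ii) holds.

\smallskip\noindent\textbf{Case 2.} Otherwise we are in case (b) of Lemma~\ref{cases}.

Let $J$ be the set of indices $j$ with $\ep_j\in\D(\fk)$, so that $|J|=k$. Number them so that $|\zeta(\ep_0)|$ is the smallest of the values $|\zeta(\ep_j)|$, $j\in J$. Define $\xi(\ep_0)=0$ and $\xi(\ep_i)=\zeta(\ep_i)$ for $i\neq0$. Then $\xi\leq0$ on $\D^+(\fk)$.

We have $\zeta(\ep_i)=0$ only for $i=1,2,3$. So $\fm_\xi$ is obtained from $\fm$ by enlarging the ideal $\so_7$ to $\so_9$, and $\fk\cap\fm_\xi=\h+\fa$.

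The only components on which $\xi$ and $\zeta$ differ are those of the form $\C^{2k+1}\wedge X$. Here $\C^{2k+1}$ is the natural module of the ideal $\so_{2k+1}$, and $X$ is an irreducible $\fk$-submodule of its orthogonal complement.
\begin{itemize}
\item If $k\geq2$, the minima of $\xi$ and $\zeta$ on such a component agree.
\item If $k=1$ and $X\subseteq W$, the component lies in $\fm_\xi$ and not in $\fn$.
\item If $k=1$ and $X\subseteq V'$, the minimum of $\xi$ on the component is the minimum of $\zeta$ on $X$, which is nonzero. It is positive exactly when $w\wedge X\subseteq\fn$. Since $\fl$ is not exceptional, this is equivalent to $\C^3\wedge X\subseteq\fn$.
\end{itemize}
So $\xi>0$ on $\D(\fn)$, and (i) holds.

Let $E$ be the tensor product of the module of Proposition~\ref{exotic}, irreducible torsion free modules over the other simple ideals of $\fm_\xi$, and the character $\frac12\sum_{j\in J\setminus\{0\}}\ep_j$. In every weight of $E$, the coordinates indexed by $J$ lie in $\frac12+\Z$. These weights are also orthogonal to the roots of the other simple ideals of $\fk$. Thus they are integral for $\fk_{ss}$, and (ii) holds.

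\smallskip
The last assertion of the theorem follows from Remark~\ref{examples}.
\end{proof}

For $\g\neq E_8$, every root Fernando--Kac subalgebra of finite type satisfies the cone condition \cite[Theorem 3.2]{M}. This is the only result of \cite{M} that we use, and it is needed only for (a) below.

\begin{cor}
\begin{itemize}
\item[(a)] For $\g\neq E_8$, a root subalgebra is Fernando--Kac of finite type if and only if it satisfies the cone and centralizer conditions and is not exceptional.
\item[(b)] For every simple $\g$, a reductive root subalgebra $\fk$ is Fernando--Kac of finite type if and only if the simple ideals of $C_\g(\fk_{ss})$ are of type $A$ or $C$, with the single exception of $\h+\fa\subset F_4$.
\end{itemize}
\end{cor}

\begin{rem}
The conjecture is not repaired by counting $\so_6$ as being of type $D$, nor by imposing the centralizer condition on $\fm$ in place of $\fs$. The subalgebras $\h+\fa$ of $\so_9$ and of $F_4$ have the same $\fk$, $\fn$, $\fs$ and $\fm$. The first is Fernando--Kac of finite type and the second is not.
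\end{rem}

\end{document}
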